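\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bb}[1]{[\![#1]\!]}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Surface localization of transmission eigenfunctions]{Surface localization of transmission eigenfunctions: failure at high frequency and prevalence at high contrast}
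\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chow, Deng, He, Liu and Wang predicted that a generic medium has a sequence of transmission eigenfunctions, with eigenvalues tending to infinity, which localizes at the boundary. We disprove this prediction. In every dimension and for every constant index $\n\neq1$, there is a $C^1$-open set of smooth star-shaped domains in which all transmission eigenfunctions keep a fixed share of their energy in one compact subset. This persists under perturbations of the index. It also holds for a generic non-convex simply connected planar domain when $\n$ is close to $1$. We then show that localization is a general law in the regime of high contrast. In any bounded Lipschitz domain, and in any wavenumber window avoiding the Dirichlet spectrum, the proportion of localized eigenfunctions tends to one as $\n\to\infty$. This holds in $L^2$ for $d\geq3$ and in $L^p$, $p>2$, for $d=2$. For smooth domains we compute the limiting total intensity of these eigenfunctions. It blows up exactly at the boundary, however long the wavelength is.
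\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded Lipschitz domain with outer unit normal $\nu$, and let $\n>0$ be a refractive index. A number $k>0$ is a transmission eigenvalue if there is a nonzero pair $w,v\in L^2(\Omega)$ with
\begin{equation}\label{eq:itp}
\Delta w+k^2\n^2w=0,\qquad \Delta v+k^2v=0\quad\text{in }\Omega,\qquad w-v\in H_0^2(\Omega).
\end{equation}
The last condition says that the eigenfunctions $w$ and $v$ have the same Cauchy data. The total and incident fields of a wave which the medium does not scatter satisfy \eqref{eq:itp}; see the survey \cite{CV}. When $\n-1$ has one sign and stays away from zero, the eigenvalues have finite multiplicity and form a sequence tending to infinity \cite{CGH}.

Much less is known about the eigenfunctions. Their local behaviour at corners is studied in \cite{BL,BP}. A global pattern was found by Chow, Deng, He, Liu and Wang \cite{CDHLW}. For a ball and a constant index they obtained eigenfunctions whose energy concentrates at $\p\Omega$ as $k\to\infty$, and named them surface-localized eigenstates (SLEs). From computations in many other shapes they drew two conclusions.
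\begin{itemize}
\item[(A)] A generic medium has a sequence of SLEs with $k\to\infty$, and this property survives large deformations of the boundary.
\item[(B)] When $\n$ is large, most eigenfunctions are SLEs, even at small wavenumbers.
\end{itemize}
The second observation, which they posed as a problem, underlies their super-resolution imaging scheme.

The radial theory has since been developed in detail. It includes pairs with both components localized \cite{DJLZ}, stratified media \cite{JLZZ1}, modes at a prescribed wavenumber \cite{HLWZ}, and Weyl-type bounds for the number of SLEs \cite{JLZZ2,JLZZ3}. These works use separation of variables. For general smooth domains, Chow, Deng, Liu and Sunkula \cite{CDLS} proved concentration results for generalized eigenfunctions, which solve the problem approximately. Their results do not decide (A) or (B) for the solutions of \eqref{eq:itp}.

Our first aim is to show that (A) is false. We attach to a smooth domain a number $\n_*(\Omega)\in[1,\infty]$, the least index at which total internal reflection can trap a path forever. If $1<\max(\n,1/\n)<\n_*(\Omega)$, we prove that there are a compact set $K\subset\Omega$ and a constant $C$ such that
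\begin{equation}\label{eq:main}
\|w\|_{L^2(\Omega)}+\|v\|_{L^2(\Omega)}\leq C\min\big(\|w\|_{L^2(K)},\|v\|_{L^2(K)}\big)
\end{equation}
for all solutions of \eqref{eq:itp} and all $k>0$ (Theorem~\ref{thm:obs}). The conclusion is stable under $C^1$-small perturbations of the domain and the index. We then show that $\n_*>1$ for a generic non-convex simply connected planar domain (Theorem~\ref{thm:plane}), and that $\n_*$ is unbounded among star-shaped domains in every dimension (Theorem~\ref{thm:horn}). Thus (A) fails on an open set of media near every constant index $\n\neq1$.

The proof follows the semiclassical measure approach to geometric control \cite{BLR,GL,Mil}. There is an extra difficulty here. At the critical angle one field can exchange energy with a boundary wave of the other, and the two energies enter the conservation law with opposite signs. The measures therefore need not be invariant under the billiard flow. We show that their supports still contain a path along which the boundary only pushes inward.

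Our second aim is to prove (B). Fix a window of wavenumbers which avoids the Dirichlet spectrum, and let the constant index tend to infinity. In every bounded Lipschitz domain, all but a vanishing fraction of the eigenfunctions $v$ are surface-localized, at an explicit rate (Theorem~\ref{thm:density}). The norm is $L^2$ when $d\geq3$, and any $L^p$ with $p>2$ when $d=2$. For smooth domains we also find the limit of $\n^{-1}\sum_j|v_j(x)|^2$ in terms of the Poisson kernel (Theorem~\ref{thm:poisson}). This gives $L^2$-localized eigenfunctions in the plane as well, and it explains why the modes see features of $\p\Omega$ far below the wavelength.

Section~2 derives the necessary condition for localization at high frequency, and Section~3 gives domains which violate it. Section~4 treats high contrast, and Section~5 treats the limiting intensity and imaging. Section~6 lists what remains open.

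\section{Surface localization and total internal reflection}

We write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the norm and inner product of $L^2(\Omega)$, and $\ip{\cdot}{\cdot}_\p$ for the inner product of $L^2(\p\Omega)$. For $x\in\overline\Omega$ we put $r(x)=\operatorname{dist}(x,\p\Omega)$. Smooth means $C^\infty$. With $p=2$, the following is the property proved for balls in \cite[Theorem 2.1]{CDHLW}.

\begin{defn}
A sequence of nonzero functions $u_j$ is \emph{surface-localized in $L^p$} if $\|u_j\|_{L^p(K)}/\|u_j\|_{L^p(\Omega)}\to0$ for every compact $K\subset\Omega$. If $p$ is not mentioned, then $p=2$.
\end{defn}

Clearly \eqref{eq:main} rules out surface localization of both $w$ and $v$.

\subsection{Totally reflected paths}

As in \cite{BG}, we describe reflections by normal impulses. We let each impulse take a positive amount of parameter time, so that paths are Lipschitz in phase space. At a boundary point, $\xi_{\rm tan}$ denotes the tangential part of a vector $\xi$.

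\begin{defn}
Let $\Omega$ be smooth and $0<\alpha\leq1$. An \emph{$\alpha$-path} is a Lipschitz curve $(x,\xi):(0,\infty)\to\overline\Omega\times\R^d$ such that, for some measurable $\theta:(0,\infty)\to[0,1]$,
\begin{gather}
\dot x=\theta\xi,\qquad \dot\xi=-(1-\theta)\nu(x)\quad\text{a.e.},\qquad \theta=1\ \text{ when }x\in\Omega,\label{eq:path1}\\
|\xi|=1\ \text{ when }x\in\Omega,\qquad |\xi|\leq1\ \text{ and }\ |\xi_{\rm tan}|\geq\alpha\ \text{ when }x\in\p\Omega.\label{eq:path2}
\end{gather}
The curve is an \emph{$\ep$-approximate} $\alpha$-path if the equation for $\dot\xi$ and the relations \eqref{eq:path2} hold with errors at most $\ep$. We set
\[
\n_*(\Omega)=\inf\{1/\alpha:\ \Omega\text{ has an $\alpha$-path}\}\in[1,\infty].
\]
\end{defn}

A billiard trajectory whose angles of incidence are all at least $\arcsin\alpha$ gives an $\alpha$-path. Paths may also slide along the boundary, which accounts for gliding and lateral waves. Note that $|\xi|\geq\alpha$ always. Dilations of the domain preserve $\alpha$-paths, up to a bi-Lipschitz change of parameter.

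\begin{lem}\label{lem:compact}
Let $\Omega_j\to\Omega$ locally in $C^1$, where $\Omega$ may be unbounded. Let $(x_j,\xi_j)$ be $\ep_j$-approximate $\alpha$-paths in $\Omega_j$, with $\ep_j\to0$ and $x_j(0+)$ bounded. Then a subsequence converges, uniformly on bounded intervals, to an $\alpha$-path in $\Omega$.
\end{lem}

\begin{proof}
Apply the Arzel\`a--Ascoli theorem and take a weak-$*$ limit of $\theta_j$. Only the bound $|\xi_{\rm tan}|\geq\alpha$ needs an argument. Suppose that it fails at a time $t_0>0$ with $x(t_0)\in\p\Omega$. For large $j$, the curve $x_j$ then avoids $\p\Omega_j$ on a fixed interval around $t_0$. So $x$ is a straight line of unit speed near $t_0$. As it stays in $\overline\Omega$, it is tangent to $\p\Omega$ at $t_0$. Hence $|\xi_{\rm tan}(t_0)|=1$, a contradiction.
\end{proof}

In particular, a bounded domain without $\alpha$-paths has $\n_*>1/\alpha$.

\subsection{Semiclassical measures}

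Let $\Omega$ be bounded and smooth, and let $n_1>n_2>0$ be smooth on $\overline\Omega$. We extend them to smooth functions on $\R^d$ which are constant near infinity. Consider a sequence $h\to0$ and solutions of
\begin{equation}\label{eq:sc}
(h^2\Delta+n_i^2)u_i=0\ \text{ in }\Omega,\qquad U:=u_1-u_2\in H^2_0(\Omega),\qquad\|u_1\|^2+\|u_2\|^2=1.
\end{equation}
Put $D_r=-\mathrm i\p_r$. The common Cauchy data are $f=u_i|_{\p\Omega}$ and $g=hD_ru_i|_{\p\Omega}$.

\begin{lem}\label{lem:apriori}
The functions $u_i$ are smooth on $\overline\Omega$, and $\|(h\p)^\beta u_i\|\leq C$ for $|\beta|\leq2$. Moreover, $f$ and $g$ are bounded in $L^2(\p\Omega)$.
\end{lem}

\begin{proof}
Let $m=n_1^2-n_2^2$. Then $(h^2\Delta+n_2^2)U=-mu_1$, so $U$ solves the clamped elliptic problem
\[
(h^2\Delta+n_1^2)m^{-1}(h^2\Delta+n_2^2)U=0,\qquad U\in H_0^2(\Omega).
\]
We have $\|U\|_{H^2}\leq C\|\Delta U\|\leq Ch^{-2}$. By elliptic regularity, $U$ is smooth and $\|U\|_{H^4}\leq Ch^{-4}$. This proves the first assertion.

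Suppose that $z$ is smooth, $\|z\|+\|h\nabla z\|=O(1)$ and $\|(h^2\Delta+n_i^2)z\|=O(h)$. Rellich's identity, with a vector field equal to $\nu$ on the boundary, gives
\begin{equation}\label{eq:rellich}
\int_{\p\Omega}\big(|h\p_\nu z|^2-|h\nabla_{\rm tan}z|^2+n_i^2|z|^2\big)\,dS=O(1).
\end{equation}
Subtracting these relations for $u_1$ and $u_2$ gives $\int m|f|^2\,dS=O(1)$. Let $Y$ be a smooth vector field tangent to $\p\Omega$. The functions $hYu_1$ and $hYu_2$ satisfy the hypotheses of \eqref{eq:rellich}, and they have equal Cauchy data because $\nabla U=0$ on $\p\Omega$. The same subtraction bounds $hYf$. Now \eqref{eq:rellich} for $u_1$ bounds $g$.
\end{proof}

We use standard facts on semiclassical measures \cite[Chapter 5]{Zw}. Along a subsequence, the zero extensions $1_\Omega u_i$ have measures $\mu_i$ on $T^*\R^d$. These extensions are bounded in the semiclassical space $H_h^{1/4}(\R^d)$, so $\mu_1+\mu_2$ has mass one. By Lemma~\ref{lem:apriori}, $(h^2\Delta+n_i^2)1_\Omega u_i=O(h^{1/2})$ in $H_h^{-2}$. Hence
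\[
\supp\mu_i\subset\{x\in\overline\Omega,\ p_i=0\},\qquad p_i=|\xi|^2-n_i^2(x).
\]
Over $\Omega$, the measure $\mu_i$ is invariant under the Hamilton field $H_{p_i}$.

We may also assume that $(f,g)$ has a positive semidefinite matrix of semiclassical measures on $T^*\p\Omega$. Let $\cD$ and $\cN$ be its diagonal entries, belonging to $f$ and $g$, and let $\cJ$ be the real part of its off-diagonal entry.

Near the boundary we use normal coordinates $(r,y)$ with dual variables $(\tau,\eta)$. Then $p_i=\tau^2-e_i(r,y,\eta)$. At $r=0$ we have $e_i=n_i^2-|\xi_{\rm tan}|^2$, and $\p_\tau$ is the vector $(0,-\nu)$. For $\rho=(y,\eta)\in T^*\p\Omega$ with $e_i\geq0$, let $\rho_i^\pm$ be the points over $\rho$ with $r=0$ and $\tau=\pm\sqrt{e_i}$. The next identity is of the type used in \cite{GL,Mil}.

\begin{lem}\label{lem:kinetic}
Let $q$ be a smooth function on $T^*\R^d$, supported over a boundary chart. Then
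\begin{equation}\label{eq:kinetic}
\int H_{p_i}q\,d\mu_i=-\int_{\{e_i\geq0\}}\big(2a\,d\cJ+b\,(d\cN+e_i\,d\cD)\big),
\end{equation}
where
\[
a(\rho)=\frac{q(\rho_i^+)+q(\rho_i^-)}2,\qquad b(\rho)=\frac{q(\rho_i^+)-q(\rho_i^-)}{2\sqrt{e_i}},
\]
and $b=\p_\tau q$ when $e_i=0$. Moreover, $\cJ=0$ on $\{e_i<0\}$.
\end{lem}

\begin{proof}
First let $q=a+b\tau$ with arbitrary $a,b\in C_c^\infty$ depending on $(r,y,\eta)$. Put $Q=\Op(a)+\Op(b)hD_r$, with tangential quantization. Let $u$ be $u_i$ times the square root of the Jacobian. It solves $Pu=0$, where $P=(hD_r)^2+T$ and $T$ is a formally self-adjoint tangential operator with principal symbol $-e_i$. Green's formula on $\{r>0\}$ gives
\[
\frac{\mathrm i}h\ip{[P,Q]u}{u}=-\ip{hD_rQu}{u}_\p-\ip{Qu}{hD_ru}_\p .
\]
The operator on the left has degree at most two in $hD_r$ and principal symbol $H_{p_i}q$. Commuting $hD_r$ or its square with $1_\Omega$ produces terms which are $O(h^{1/2})$ in $H_h^{-2}$. By Lemma~\ref{lem:apriori} and the $H_h^{1/4}$ bound, the left side therefore tends to $\int H_{p_i}q\,d\mu_i$. On the right we substitute $(hD_r)^2u=-Tu$. The limit is \eqref{eq:kinetic}, with the integral taken over all of $T^*\p\Omega$.

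If $a$ and $b$ are supported in $\{e_i<0\}$, the left side is zero. So $\cJ$ and $\cN+e_i\cD$ vanish there. Finally, by Whitney's theorem on even functions, a general $q$ agrees on $\{\tau^2=e_i\}$ with some $a+b\tau$. The restriction of $H_{p_i}q$ to this invariant set depends only on the restriction of $q$.
\end{proof}

\subsection{A necessary condition for localization}

\begin{thm}\label{thm:path}
Suppose that $u_2\to0$ in $L^2_{\rm loc}(\Omega)$. Then every point of the nonempty set $S=\supp\mu_1\cup\supp\mu_2$ is the starting point of a Lipschitz curve $(x,\xi):[0,\infty)\to\overline\Omega\times\R^d$ with the following properties. For some measurable $\theta\in[0,1]$,
\[
\dot x=\theta\xi,\qquad|\dot\xi+(1-\theta)\nu|\leq\max_{i}\max_{\overline\Omega}|n_i\nabla n_i|\quad\text{a.e.}
\]
In $\Omega$ one has $\theta=1$ and $|\xi|=n_1$. On $\p\Omega$ one has $|\xi|\leq n_1$ and $|\xi_{\rm tan}|\geq n_2$.

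The same conclusion holds if $u_1\to0$ in $L^2_{\rm loc}(\Omega)$ and $2n_2^2+x\cdot\nabla n_2^2>0$ on $\overline\Omega$.
\end{thm}

\begin{proof}
\emph{Step 1: the boundary data.} Suppose that $\mu_i$ has no mass over $\Omega$. Taking $q=r\varphi$ in \eqref{eq:kinetic}, with $\varphi$ arbitrary, gives $\tau\mu_i=0$. Thus $\mu_i$ is carried by $\{r=\tau=e_i=0\}$. Taking $q=b\tau$ with $b$ supported in $\{e_i>0\}$, and using positivity, we get
\begin{equation}\label{eq:vanish}
\cD=\cN=\cJ=0\quad\text{on }\{e_i>0\}.
\end{equation}
If $i=1$, then $e_1>e_2$ shows that the right side of \eqref{eq:kinetic} for $\mu_2$ vanishes. Hence $\int H_{p_2}q\,d\mu_2=0$ for all $q$. The choice $q=x\cdot\xi$ gives $\int(2n_2^2+x\cdot\nabla n_2^2)\,d\mu_2=0$, so $\mu_2=0$. It is therefore enough to treat $i=2$.

We regard $\mu_2$ as a measure on the critical set $\mathcal C=\{e_2=0\}\subset T^*\p\Omega$. By \eqref{eq:vanish} and Lemma~\ref{lem:kinetic}, $\cJ$ is carried by $\mathcal C$. Put $\varkappa=-\p_re_2$ and $G=H_{p_2}+\varkappa\p_\tau$. The field $G$ is tangent to $\{r=\tau=0\}$. Testing \eqref{eq:kinetic} with $b(y,\eta)\tau$ and with $a(y,\eta)$ gives
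\begin{equation}\label{eq:lateral}
1_{\mathcal C}\,\cN=\varkappa\mu_2,\qquad\int Ga\,d\mu_2=-2\int a\,d\cJ.
\end{equation}
In particular, $\varkappa\geq0$ on $\supp\mu_2$, and $\supp\cJ\subset\supp\mu_2$.

On $\{e_1>0\}$ write $\zeta=\sqrt{e_1}$ and $\rho^\pm=\rho_1^\pm$, and define
\[
\sigma^\pm=\frac{\cN\pm2\zeta\cJ+\zeta^2\cD}{2\zeta}\geq0,\qquad\text{so that }\ \sigma^+-\sigma^-=2\cJ.
\]
There the right side of \eqref{eq:kinetic} for $\mu_1$ equals $\int q(\rho^-)\,d\sigma^--\int q(\rho^+)\,d\sigma^+$. The field $H_{p_1}$ is transversal to the boundary at $\rho^\pm$. In flow coordinates near $\rho^\pm$ it follows that
\begin{equation}\label{eq:box}
\mu_1=\sigma^\pm\otimes1_{\{\pm t>0\}}\,dt.
\end{equation}
Thus $\rho^\pm\in\supp\mu_1$ if and only if $\rho\in\supp\sigma^\pm$. With \eqref{eq:vanish}, this shows that $|\xi_{\rm tan}|\geq n_2$ at every point of $S$ over $\p\Omega$.

\emph{Step 2: a differential inclusion.} Consider the compact set
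\[
\Sigma=S\cup\{(x,\xi+s\nu):\ (x,\xi)\in S,\ x\in\p\Omega,\ s\geq0,\ |\xi+s\nu|\leq n_1(x)\}.
\]
For $z=(x,\xi)$, let $F(z)=\{\frac12H_{p_1}\}$ if $x\notin\p\Omega$. If $x\in\p\Omega$, let $F(z)$ be the convex hull of $\frac12H_{p_1}$, $\frac12H_{p_2}$ and $\p_\tau$. Any solution of $\dot z\in F(z)$ which stays in $\Sigma$ has the required properties.

The map $F$ is upper semicontinuous, has nonempty compact convex values, and grows at most linearly. For such maps the weak invariance theorem \cite[Chapter 4, Theorem 2.4]{CLSW} states the following. If for every $z\in\Sigma$ and every proximal normal $N$ to $\Sigma$ at $z$ there is $V\in F(z)$ with $N\cdot V\leq0$, then every point of $\Sigma$ starts a solution which stays in $\Sigma$ for all $t\geq0$. (A related tangency argument for supports of measures appears in \cite{BDL}.) A proximal normal at $z$ is the gradient at $z$ of a smooth function $q$ whose restriction to $\Sigma$ has a strict global maximum at $z$. Given such $q$ and $z$, we must find $V\in F(z)$ with $Vq(z)\leq0$.

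\emph{Step 3: transversal points.} Over $\Omega$ we take $V=\frac12H_{p_1}$, by the invariance of $\mu_1$. Now let $z$ lie over $\rho\in T^*\p\Omega$. If $S$ contains a point over $\rho$ with larger $\tau$, then $z+s\p_\tau\in\Sigma$ for small $s\geq0$, and we take $V=\p_\tau$.

So assume that there is no such point. Then $z\in S$. We cannot have $e_1>0$ and $z=\rho^-$. Indeed, $\rho$ would lie in the support of $\sigma^-=\sigma^+-2\cJ$, so that $\rho^+\in\supp\mu_1$ or $\rho\in\supp\mu_2$, and both points have larger $\tau$. If $e_1>0$ and $z=\rho^+$, then by \eqref{eq:box} the forward trajectory of $z$ initially lies in $S$. We take $V=\frac12H_{p_1}$. Two cases remain.

\emph{Step 4: critical points.} Let $z\in\supp\mu_2$. Since $\rho^+\notin S$, we have $\sigma^+=0$ near $\rho$. Take densities with respect to $\cD+\cN$. The nonnegative quadratic $s\mapsto\cN+2s\cJ+s^2\cD$ vanishes at $s=\zeta$, so it has a double root there. This gives $\cJ=-\cN/\zeta$. Since $\cJ$ is carried by $\mathcal C$, \eqref{eq:lateral} yields
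\[
\int\Big(Ga-\frac{2\varkappa}{\zeta}\,a\Big)\,d\mu_2=0
\]
for $a$ supported near $\rho$. This is a homogeneous linear transport equation for $\mu_2$ with smooth coefficients. Hence $\supp\mu_2$ is invariant under $G$ near $z$, and $Gq(z)=0$. As $\varkappa(z)\geq0$, the vector $V=G/(2+\varkappa)$ belongs to $F(z)$.

\emph{Step 5: glancing points.} Let $z\in\supp\mu_1$ and $e_1(\rho)=0$. Suppose, for a contradiction, that $H_{p_1}q(z)>0$ and $\p_\tau q(z)>0$. Choose a cutoff $\psi(r,y,\eta)\geq0$ equal to $1$ near $(0,\rho)$. We take its support so small that $e_2<0$ on it, and that both inequalities hold when $(r,y,\eta)\in\supp\psi$ and $\tau^2\leq e_1$.

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,q(z)-\ep]$ and $\chi'(q(z))>0$. For small $\ep$ we have $\psi=1$ near $\Sigma\cap\{q\geq q(z)-\ep\}$. Apply \eqref{eq:kinetic} to $\psi\,\chi(q)$ with $i=1$. The left side is $\int\chi'(q)H_{p_1}q\,d\mu_1>0$. On the right, $\cJ=0$ on $\supp\psi$, and $b\geq0$ by monotonicity in $\tau$. So the right side is nonpositive. This contradiction completes the proof.
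\end{proof}

\begin{thm}\label{thm:obs}
Let $\Omega_0$ be a bounded smooth domain, and let $\n_0>0$ be a constant with
\[
1<\max(\n_0,1/\n_0)<\n_*(\Omega_0).
\]
For every smooth pair $(\Omega,\n)$ sufficiently close to $(\Omega_0,\n_0)$ in $C^1$, there are a compact set $K\subset\Omega$ and a constant $C$ such that all transmission eigenfunctions satisfy \eqref{eq:main}.
\end{thm}

\begin{proof}
Let $\alpha=\min(\n_0,1/\n_0)$. By Lemma~\ref{lem:compact} there is $\ep>0$ such that no domain close to $\Omega_0$ has an $\ep$-approximate $\alpha$-path. Put $h^{-1}=k\max(\n_0,1)$, and let $u_1$ be the field with the larger index. Then \eqref{eq:itp} takes the form \eqref{eq:sc}, with $n_1$ close to $1$ and $n_2$ close to $\alpha$ in $C^1$.

Suppose that \eqref{eq:main} fails for every $K$ and $C$. Then there is a normalized sequence of eigenpairs in which one component tends to zero in $L^2_{\rm loc}(\Omega)$. If $k\to\infty$, Theorem~\ref{thm:path} gives an $\ep$-approximate $\alpha$-path, which is impossible. Otherwise a subsequence lies in one finite-dimensional eigenspace and converges to a nonzero eigenpair with one component equal to zero. The other component then has zero Cauchy data, and it vanishes by unique continuation. This is again a contradiction.
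\end{proof}

\begin{rem}
In a convex domain the geodesics of the boundary give $1$-paths. So $\n_*=1$, which is consistent with the known results for balls.
\end{rem}

\section{Media without surface-localized eigenstates}

\subsection{Non-convex planar domains}

Let $\kappa$ be the curvature of $\p\Omega$, taken positive for a disk.

\begin{thm}\label{thm:plane}
Let $\Omega\subset\R^2$ be bounded, smooth, simply connected and not convex. Suppose that no segment in $\overline\Omega$ is tangent to $\p\Omega$ at two distinct zeros of $\kappa$. Then $\n_*(\Omega)>1$. Consequently \eqref{eq:main} holds for every constant $\n\neq1$ sufficiently close to $1$.
\end{thm}

\begin{proof}
Suppose that there is a $1$-path, and let $Z=\{t:x(t)\in\p\Omega\}$. We have $|\xi|\equiv1$, and $\xi\cdot\nu(x)=0$ on $Z$. Differentiation gives $1-\theta=\theta\kappa$ a.e. on $Z$. So $\kappa\geq0$ a.e. on $Z$, and $\theta$ is bounded below. In terms of arclength, $x$ is a $C^{1,1}$ curve with $x''=-1_Z\kappa\nu$. It is straight away from the closed subset $\{\kappa\geq0\}$ of $\p\Omega$.

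Since $\kappa<0$ on an arc, the curve cannot run along the whole boundary. It therefore visits $\Omega$ after travelling a distance greater than $\operatorname{diam}\Omega$. The maximal straight piece through such a point is a segment in $\overline\Omega$, tangent to $\p\Omega$ at two endpoints with $\kappa\geq0$. A tangent segment at a point with $\kappa>0$ leaves $\overline\Omega$. So $\kappa=0$ at both endpoints, contrary to the hypothesis.
\end{proof}

\begin{rem}
The hypothesis holds if the zeros of $\kappa$ are simple and have distinct tangent lines. This condition is open and dense among smooth non-convex Jordan curves. An example is the standard kite $(\cos t+0.65\cos2t-0.65,\ 1.5\sin t)$. Its curvature has the sign of $1+2.6\cos^3t$. There are two zeros, and their tangent lines are distinct mirror images.
\end{rem}

\subsection{Arbitrary index and dimension}

We call $\Omega$ strictly star-shaped if $(x-x_*)\cdot\nu>0$ on $\p\Omega$ for some $x_*\in\Omega$. This is a $C^1$-open condition.

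\begin{thm}\label{thm:horn}
For every $d\geq2$ and $\alpha\in(0,1)$ there is a bounded, smooth, strictly star-shaped domain $\Omega_0\subset\R^d$ with $\n_*(\Omega_0)>1/\alpha$. Consequently, for each constant $\n_0\in[\alpha,1/\alpha]\setminus\{1\}$, the estimate \eqref{eq:main} holds for all smooth media in a $C^1$-neighbourhood of $(\Omega_0,\n_0)$.
\end{thm}

The domain is a long horn. A path cannot turn back in the body of the horn. A path which turns back at the tip is collimated on its way out, and strikes the opposite end almost normally.

\begin{proof}
We construct a strictly star-shaped domain without $\alpha$-paths by induction on $d$. For $d=1$ an interval will do, because $\xi_{\rm tan}=0$. Let $D\subset\R^{d-1}$ be such a domain, star-shaped about $0$ and contained in the unit ball. Write $D=\{\gamma<1\}$, where $\gamma$ is positively homogeneous of degree one and smooth away from $0$. Then $\gamma(y)\geq|y|$, and $\gamma$ has a Lipschitz constant $L\geq1$. We consider domains
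\[
\Omega=\{(s,y):\ s_0<s<s_1,\ \gamma(y)<R(s)\}.
\]
Here $R$ is positive and continuous on $[s_0,s_1]$ and smooth inside, and its graph joins the vertical lines $s=s_0$ and $s=s_1$ smoothly. Thus $\Omega$ is smooth and has two flat end faces. On the lateral boundary, $\nu$ is a positive multiple of $(-R',\nabla\gamma)$. We write $\xi=(\xi_s,\xi_y)$.

\emph{Step 1: along an $\alpha$-path, $\xi_s$ takes both signs at arbitrarily late times.} Otherwise $s(t)$ is eventually monotone and has a limit $\sigma$. By Lemma~\ref{lem:compact}, time translates of the path converge to an $\alpha$-path with $s\equiv\sigma$. For this path, $\theta=0$ a.e. on each component of $\{\xi_s\neq0\}$. There $x$ is constant and $\xi$ is affine with $|\dot\xi|=1$. Such a component is bounded, and $\xi_s$ cannot vanish at both of its ends. So $\xi_s\equiv0$ after a shift of time, and then $(1-\theta)\nu_s=0$ a.e.

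If $s_0<\sigma<s_1$ and $R'(\sigma)=0$, then $(y,\xi_y)$ is an $\alpha$-path in $R(\sigma)D$. In all other cases $\nu_s\neq0$ on the slice $s=\sigma$, so $\theta=1$ and the path is an unbounded straight line. Both are impossible.

\emph{Step 2: slowly varying sections.} There is $\delta\in(0,1)$, depending only on $D$ and $\alpha$, with the following property. If $|R'|\leq\delta$ on the interval $|s-\sigma|\leq R(\sigma)/(2\delta)$, then no $\alpha$-path has $\xi_s=0$ at a point with $s=\sigma$.

Indeed, take counterexamples with $\delta\to0$. Start each path at the point in question, translate $\sigma$ to $0$, and dilate by $1/R(\sigma)$. Lemma~\ref{lem:compact} gives an $\alpha$-path in $\R\times D$ with $\xi_s\equiv0$. It projects to an $\alpha$-path in $D$.

\emph{Step 3: the profile.} Put $\ell=1+2/\delta$, $\ell'=\ell+1/\delta$ and $s_1=\ell'+1$. Fix $\ep\in(0,1/10)$ with
\[
4\ep<\delta,\qquad5\ep<\alpha,\qquad9\ep Ls_1<1/2.
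\]
Let $R_0(s)=s(2+\sin\log s)$, so that $s\leq R_0\leq3s$ and $1/2\leq R_0'\leq4$. Fix an integer power $\Lambda$ of $e^{2\pi}$ with $\Lambda e^{-2\pi}>7L$. Then $R_0(\Lambda s)=\Lambda R_0(s)$. For a large integer $N$, put $s_0=\Lambda^{-N}/4$ and choose $R$ as follows:
\begin{itemize}
\item $R$ is increasing on $[s_0,2s_0]$, and $R=\ep R_0$ on $[2s_0,1]$;
\item $0\leq R'\leq\delta$ on $[1,\ell]$, and $R=1$ on $[\ell,\ell']$;
\item $R$ decreases on $[\ell',s_1]$ to $R(s_1)=1/2$.
\end{itemize}
The domain is strictly star-shaped about $(\ell,0)$, since $R-(s-\ell)R'>0$.

Suppose that it has an $\alpha$-path. Then $\xi_s$ is nondecreasing while $s\leq\ell'$ and nonincreasing while $s\geq\ell$. By Step~1, there is a time at which $\xi_s=0$ and just after which $\xi_s>0$. At that time $s\leq\ell$. Step~2 applies to every $\sigma\in[4s_0,\ell]$, because $R(\sigma)\leq\min(\delta\sigma,1)$. Hence $s<4s_0$ at that time. From then on $\xi_s$ is positive and nondecreasing until $s=\ell'$, and by Step~1 the path does get there.

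\emph{Step 4: collimation.} We claim that if $N$ is large, every such path has $\xi_s\geq1-9\ep^2$ when it arrives at $s=1$.

The path crosses the $N$ blocks $\Lambda^{-i}\leq s\leq\Lambda^{1-i}$, $1\leq i\leq N$. On their lateral boundary $-\nu_s\geq c\ep$, with $c$ depending only on $D$. The total increase of $\xi_s$ is at most $1$. So in one of the blocks $\int(1-\theta)\,dt\leq1/(c\ep N)$, and $\xi$ varies by at most this amount there. Dilate that block onto $\{1\leq s\leq\Lambda,\ \gamma(y)\leq\ep R_0(s)\}$.

Suppose that the claim fails for a sequence $N\to\infty$. Along a subsequence, $\xi$ converges uniformly on the chosen pieces to a constant $\xi^0$ with $|\xi^0|\geq\alpha$. The dilated pieces converge to a segment $y=y_0+sy_1$, $1\leq s\leq\Lambda$, with direction $\xi^0$. Since $|y|\leq3\ep s$ on it, we have $|y_1|\leq4\ep$ and $|y_0|\leq7\ep$. If the segment lay in the lateral boundary, then
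\[
|2+\sin\log s-\gamma(y_1)/\ep|\leq7L/s<1\qquad\text{for }\Lambda e^{-2\pi}\leq s\leq\Lambda.
\]
This is impossible over a full period of the sine. So the pieces contain interior points, and $|\xi^0|=1$. It follows that $\xi_s^0=(1+|y_1|^2)^{-1/2}\geq1-8\ep^2$. The monotonicity of $\xi_s$ now gives a contradiction, which proves the claim.

\emph{Step 5: conclusion.} Fix such an $N$. From $s=1$ until its first boundary contact in $\{s>\ell'\}$, the path satisfies $\xi_s\geq1-9\ep^2$. Hence $|\xi_y|\leq5\ep$ and $|dy/ds|\leq6\ep$. Therefore $\gamma(y)\leq9\ep Ls_1<1/2$, and this contact lies on the flat face $s=s_1$. There $|\xi_{\rm tan}|=|\xi_y|<\alpha$, contrary to \eqref{eq:path2}. This completes the induction. The last assertion follows from Theorem~\ref{thm:obs}.
\end{proof}

\section{Surface localization in high-contrast media}

In this section $\Omega$ is any bounded Lipschitz domain and $\n$ is a large constant. We now write
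\[
h=1/\n,\qquad m=\n^2-1,\qquad\lambda=k^2,\qquad U=w-v.
\]
The equations in \eqref{eq:itp} give
\begin{equation}\label{eq:U}
(\Delta+\lambda)U=-\lambda mw,\qquad(\Delta+\lambda\n^2)U=-\lambda mv.
\end{equation}
Fix $I=[k_-,k_+]$ with $0<k_-<k_+$, and assume that $J=[k_-^2,k_+^2]$ contains no eigenvalue of the Dirichlet Laplacian $-\Delta_D$. List the transmission eigenvalues in $I$ with multiplicity as $k_1,\dots,k_N$. In each eigenspace choose any basis $(w_j,v_j)$ whose first components are orthonormal. Implicit constants are independent of $\n$ and $j$.

\subsection{Counting and almost orthogonality}

\begin{lem}\label{lem:count}
Let $B$ be the unit ball of $\R^d$. Then
\[
\liminf_{\n\to\infty}\n^{-d}N\geq(2\pi)^{-d}|B||\Omega|\,(k_+^d-k_-^d).
\]
\end{lem}

\begin{proof}
As in \cite{CGH}, the eigenpairs at $\lambda$ correspond to the kernel of the form
\[
Q_\lambda(U)=\|\Delta U\|^2-\lambda(\n^2+1)\|\nabla U\|^2+\lambda^2\n^2\|U\|^2,\qquad U\in H_0^2(\Omega).
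\]
If $\iota(\lambda)$ is its Morse index, then $N\geq\iota(k_+^2)-\iota(k_-^2)$. Let $N_b(t)$ count the eigenvalues below $t$ of the buckling quotient $\|\Delta U\|^2/\|\nabla U\|^2$ on $H_0^2(\Omega)$. For bounded Lipschitz domains, $N_b(t)\sim(2\pi)^{-d}|B||\Omega|t^{d/2}$ as $t\to\infty$ \cite{BLPS}.

Clearly $\iota(\lambda)\leq N_b(\lambda(\n^2+1))$. For $\ep>0$, the inequality $\lambda\|U\|^2\leq\ep\|\nabla U\|^2$ holds on a subspace of finite codimension $C_\ep$. Hence $\iota(\lambda)\geq N_b((1-\ep)\lambda\n^2)-C_\ep$. The lemma follows.
\end{proof}

The next lemma uses a translation argument in the spirit of Savar\'e \cite{Sav}.

\begin{lem}\label{lem:smooth}
For small $h$ there is a linear map $S_h$ from the domain of $\Delta_D$ to $C_c^\infty(\Omega)$ such that
\[
h^{-1/2}\|e-S_he\|_{H^1}+h^{1/2}\|S_he\|_{H^2}\lesssim\|\Delta e\|.
\]
\end{lem}

\begin{proof}
Extend $e$ by zero. By a partition of unity and the cone property, we may assume that $\supp e+h\overline{B'}\subset\Omega$ for a fixed ball $B'$ and all small $h$. For $z\in hB'$, the translate $e_z=e(\cdot-z)$ lies in $H_0^1(\Omega)$ and has the same Dirichlet integral as $e$. Therefore
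\[
\|\nabla(e-e_z)\|^2=2\re\ip{-\Delta e}{e-e_z}\leq2|z|\,\|\Delta e\|\,\|\nabla e\|.
\]
Choose $\phi\in C_c^\infty(B')$ with integral one, and set $S_he=\int e_z\,h^{-d}\phi(z/h)\,dz$. The $H^1$ bound follows at once. The $H^2$ bound follows from $\p_i\nabla S_he=\int\nabla(e_z-e)\,h^{-d-1}(\p_i\phi)(z/h)\,dz$.
\end{proof}

Let $\lambda\in\mathbb C$ lie outside the Dirichlet spectrum. Suppose that $(\Delta+\lambda)v=0$ and $U=w-v\in H_0^1(\Omega)$. For $\psi\in L^2(\Omega)$, put $e=(-\Delta_D-\bar\lambda)^{-1}\psi$ and $\varphi=S_he$. Since $\ip{v}{(\Delta+\bar\lambda)\varphi}=0$, we have
\begin{equation}\label{eq:dual}
\ip U\psi=\ip{\nabla U}{\nabla(e-\varphi)}-\lambda\ip U{e-\varphi}-\ip w{(\Delta+\bar\lambda)\varphi}.
\end{equation}

For a family $F=(F_j)_{j\leq N}$ in $L^2$, let $\bb F$ be the norm of the map $c\mapsto\sum c_jF_j$ on $\ell^2$. Thus $\bb F^2$ is the norm of the Gram matrix, and it is the best constant in Bessel's inequality. For $\Psi\in C^1(J;L^2)$, the fundamental theorem of calculus and Minkowski's inequality give
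\begin{equation}\label{eq:bessel}
\Big(\sum_j|\ip{F_j}{\Psi(\lambda_j)}|^2\Big)^{1/2}\leq\bb F\Big(\|\Psi(k_-^2)\|+\int_J\|\Psi'\|\,d\lambda\Big).
\end{equation}

\begin{lem}\label{lem:frame}
For large $\n$, one has $\bb w\lesssim1$ and $\bb v\lesssim h^{-1/2}$.
\end{lem}

\begin{proof}
The identities $\ip{\Delta U_j}{w_l}=\ip{U_j}{\Delta w_l}$ and $\ip{v_j}{\Delta U_l}=\ip{\Delta v_j}{U_l}$ give
\[
(\lambda_j-\lambda_l)\,\n^2\ip{w_j}{w_l}=(\lambda_j-\lambda_l\n^2)\ip{v_j}{w_l}=(\lambda_j-\lambda_l)\ip{v_j}{v_l}.
\]
So different eigenspaces are orthogonal for the indefinite form $\|w\|^2-h^2\|v\|^2$, which also underlies the signed count in \cite{LV}. Its Gram matrix is block diagonal, and each block is at most the identity. Hence
\begin{equation}\label{eq:gram}
\bb w^2\leq1+h^2\bb v^2.
\end{equation}
Integration by parts also gives
\begin{equation}\label{eq:grad}
\ip{\nabla U_j}{\nabla U_l}=\lambda_j\ip{\n^2w_j-v_j}{w_l}-\lambda_l\ip{U_j}{v_l}.
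\end{equation}
Taking matrix norms, we get $\bb{\nabla U}\lesssim h^{-1}\bb w+\bb v$.

Now apply \eqref{eq:bessel} to each term of \eqref{eq:dual}. The norms of $\Delta e$ and $\Delta\p_\lambda e$ are $O(\|\psi\|)$ for $\lambda\in J$. So Lemma~\ref{lem:smooth} gives
\[
\bb U\lesssim h^{1/2}\big(\bb{\nabla U}+\bb U\big)+h^{-1/2}\bb w\lesssim h^{-1/2}\bb w+h^{1/2}\bb v.
\]
Since $\bb v\leq\bb U+\bb w$, it follows that $\bb v\lesssim h^{-1/2}\bb w$. Then \eqref{eq:gram} reads $\bb w^2\leq1+Ch\bb w^2$, which proves the lemma.
\end{proof}

\subsection{Mass in the boundary layer}

Let $\omega=(1+r/h)^{-1}$. Since $|\{r<t\}|\lesssim t$, we have $\|\omega\|_{L^q}\lesssim h^{1/q}$ for $2\leq q\leq\infty$.

\begin{lem}\label{lem:layer}
Fix a sufficiently small $c\in(0,1)$. For an eigenpair with $k\in I$ and $\|w\|=1$, put $A=\|\omega v\|$ and $E=\|\omega w\|_{L^2(\{r>ch\})}$. Then $h\lesssim A(A+E)$.
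\end{lem}

\begin{proof}
We have $\|\nabla(\omega U)\|^2=\re\ip{-\Delta U}{\omega^2U}+\|U\nabla\omega\|^2$ and $|\nabla\omega|\leq\omega/h$. By \eqref{eq:U}, this gives $h\|\nabla(\omega U)\|\lesssim\|\omega U\|+A$. Hardy's inequality gives $\|\omega U\|_{L^2(\{r<ch\})}\leq Cch\|\nabla(\omega U)\|$. For small $c$ we conclude that
\begin{equation}\label{eq:cacc}
\|\omega U\|+h\|\omega\nabla U\|\lesssim A+E.
\end{equation}

By \eqref{eq:U}, $\ip wv=0$. So \eqref{eq:grad} gives $\|\nabla U\|^2=\lambda(\n^2+\|v\|^2)$. The operator $X=x\cdot\nabla+d/2$ is antisymmetric, and $\re\ip{\Delta U}{XU}=-\|\nabla U\|^2$ on $H_0^2(\Omega)$. Pairing the second equation in \eqref{eq:U} with $XU$, we obtain
\[
\re\ip v{XU}=\frac{\|\nabla U\|^2}{\lambda m}\geq1.
\]
Choose a smooth real $\chi$ with $\chi=0$ for $r\leq h$, $\chi=1$ for $r\geq2h$, and $|\p^\beta\chi|\lesssim h^{-|\beta|}$. Using $w=-h^2\Delta w/\lambda$, we find
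\[
\re\ip v{XU}=\re\ip{(1-\chi)v}{XU}+\frac12\int_\Omega(x\cdot\nabla\chi)|v|^2\,dx+\frac{h^2}\lambda\re\ip{\Delta X(\chi v)}w.
\]
The first term is $O(h^{-1}A(A+E))$ by \eqref{eq:cacc}, and the second is $O(h^{-1}A^2)$. For the third, recall that $v$ solves a Helmholtz equation with bounded wavenumber. By interior estimates on Whitney cubes, each derivative of $\chi v$ costs a factor $r^{-1}\simeq\omega/h$. Hence $\|\omega^{-1}\Delta X(\chi v)\|\lesssim h^{-3}\|\omega^2v\|$, and the third term is $O(h^{-1}AE)$.
\end{proof}

\begin{thm}\label{thm:density}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, let $I$ be as above, let $K\subset\Omega$ be compact, and let $2\leq p\leq\infty$. There is $C$ such that, for all large $\n$ and every $M\geq1$,
\begin{equation}\label{eq:rate}
\sup_K|v_j|\leq CM\,\n^{\frac1p-\frac{d-1}2}\,\|v_j\|_{L^p(\Omega)}
\end{equation}
for all but at most $CN/M$ of the indices $j\leq N$. In particular, after $o(N)$ of them are discarded, the eigenfunctions $v_j$ are surface-localized as $\n\to\infty$. This holds in $L^2$ if $d\geq3$, and in $L^p$ for any $p>2$ if $d=2$.
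\end{thm}

\begin{proof}
The mean of a solution of $(\Delta+\kappa^2)u=0$ over a ball $B(x,t)$ equals $\Phi(\kappa t)u(x)$, where $\Phi$ is entire and $\Phi(0)=1$. Apply this to $v_j$ with a small fixed radius, and to $w_j$ with radius $ch$, where $c$ is small. By \eqref{eq:bessel} and Lemma~\ref{lem:frame},
\[
\sum_j|v_j(x)|^2\lesssim h^{-1}\ \text{ locally uniformly in }\Omega,\qquad\sum_j|w_j(x)|^2\lesssim h^{-d}\ \text{ for }r(x)>ch.
\]
Let $A_j$ and $E_j$ be the quantities in Lemma~\ref{lem:layer}. Integrating, and using interior estimates for $v_j$, we get
\begin{equation}\label{eq:sums}
\sum_j\sup_K|v_j|^2\lesssim h^{-1},\qquad\sum_jE_j^2\lesssim h^{1-d}.
\end{equation}
Lemma~\ref{lem:count} gives $h^{-d}\lesssim N$. So all but $CN/M$ indices satisfy
\[
\sup_K|v_j|^2\leq Mh^{d-1}\qquad\text{and}\qquad E_j^2\leq Mh.
\]
For these indices Lemma~\ref{lem:layer} gives $A_j\gtrsim(h/M)^{1/2}$. H\"older's inequality gives $A_j\lesssim h^{1/2-1/p}\|v_j\|_{L^p}$. Hence $\|v_j\|_{L^p}\gtrsim M^{-1/2}h^{1/p}$, and \eqref{eq:rate} follows. For the last assertion, take $M=\log\n$ and let $K$ exhaust $\Omega$ slowly enough.
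\end{proof}

\section{Limiting intensity and super-resolution imaging}

The imaging functional of \cite{CDHLW} superposes the amplitudes of the eigenfunctions $v_j$ in a window. We compute the limit of its quadratic analogue. We keep the notation of Section~4 and assume that $\Omega$ is smooth. Let $P_\lambda(x,y)$ be the Poisson kernel of $\Delta+\lambda$, so that solutions satisfy $v(x)=\int_{\p\Omega}P_\lambda(x,y)v(y)\,dS(y)$. Let $\mathcal O$ be a small complex neighbourhood of $J$. For $\lambda\in\mathcal O$ and $g\in C^\infty(\p\Omega)$, consider
\begin{equation}\label{eq:inhom}
(\Delta+\lambda\n^2)w=(\Delta+\lambda)v=0\ \text{ in }\Omega,\qquad w=v,\quad\p_\nu w-\p_\nu v=g\ \text{ on }\p\Omega.
\end{equation}

\begin{lem}\label{lem:resolvent}
For large $\n$ and non-real $\lambda\in\mathcal O$, the problem \eqref{eq:inhom} has a unique solution, and
\[
\|v\|\lesssim h\,|\im\lambda|^{-1}\|g\|_{H^{1/2}(\p\Omega)}.
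\]
The solution is meromorphic in $\mathcal O$. Its poles are simple, and they are squares of transmission eigenvalues.
\end{lem}

\begin{proof}
Write $|g|$ for the $H^{1/2}$ norm. The trace theorem for $L^2$ solutions gives $|\ip gv_\p|\lesssim|g|\,\|v\|$. By Green's formula and \eqref{eq:U},
\[
\|\nabla U\|^2-\lambda\|U\|^2=\lambda m\|w\|^2+\ip gv_\p+(\lambda-\bar\lambda)\ip Uv.
\]
Thus $\|U\|_{H^1}^2\lesssim\n^2\|w\|^2+\|v\|^2+|g|\,\|v\|$. By \eqref{eq:dual} and Lemma~\ref{lem:smooth}, $\|U\|^2\lesssim h\|U\|_{H^1}^2+\n\|w\|^2$. Together these give $\|v\|^2\lesssim\n\|w\|^2+h^2|g|^2$. Hence
\[
\n^2\|w\|^2-\|v\|^2\geq c\,\n\|v\|^2-Ch|g|^2.
\]
Green's formula also gives $\im\ip gv_\p=-\im\lambda\,(\n^2\|w\|^2-\|v\|^2)$. This proves the bound and uniqueness.

By \eqref{eq:U}, the problem is equivalent to $(\Delta+\lambda)(\Delta+\lambda\n^2)U=0$ with $U=0$ and $\p_\nu U=g$ on $\p\Omega$. This is an analytic Fredholm family of index zero, which gives existence and meromorphy. The leading Laurent coefficient at a pole is a nonzero eigenpair, so its second component is nonzero. The bound then forces the pole to be simple.
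\end{proof}

\begin{thm}\label{thm:poisson}
Let $\Omega\subset\R^d$, $d\geq2$, be bounded and smooth. For every $x\in\Omega$,
\begin{equation}\label{eq:poisson}
\lim_{\n\to\infty}\frac1\n\sum_{k_j\in I}|v_j(x)|^2=\mathcal I(x):=\frac2\pi\int_I\int_{\p\Omega}P_{k^2}(x,y)^2\,dS(y)\,dk.
\end{equation}
The function $\mathcal I$ is smooth in $\Omega$ and comparable to $r(x)^{1-d}$ near $\p\Omega$. For every compact $K\subset\Omega$,
\begin{equation}\label{eq:mean}
\sum_j\|v_j\|_{L^2(K)}^2\Big/\sum_j\|v_j\|^2\longrightarrow0\qquad\text{as }\n\to\infty.
\end{equation}
In particular, one can choose $j=j(\n)$ so that $v_j$ is surface-localized in $L^2$, also when $d=2$.
\end{thm}

\begin{proof}
Solve \eqref{eq:inhom} with $g=P_\lambda(x,\cdot)$, and put $F(\lambda)=\n v(x)$. By Lemma~\ref{lem:resolvent}, $F$ is meromorphic and $|F(\lambda)|\lesssim|\im\lambda|^{-1}$.

We first find the residues. The sum in \eqref{eq:poisson} does not depend on the chosen bases. So we may assume that the $v_j$ are also orthogonal within each eigenspace. Green's formula gives
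\[
\ip g{v_j}_\p=(\lambda_j-\lambda)\big(\n^2\ip w{w_j}-\ip v{v_j}\big).
\]
At $\lambda=\lambda_j$ the left side equals $\overline{v_j(x)}$, and the residue of $(w,v)$ is an eigenpair. Hence, up to a holomorphic function,
\[
F(\lambda)=\sum_{\lambda_j\in\mathcal O}\frac{c_j}{\lambda_j-\lambda},\qquad c_j=\frac{\n|v_j(x)|^2}{\n^2-\|v_j\|^2}=(1+O(h))\frac{|v_j(x)|^2}{\n}.
\]
The last equality uses Lemma~\ref{lem:frame} on a slightly larger interval.

Next fix a non-real $\lambda$, and put $z=\n\sqrt{-\lambda}$ with $\re z>0$. Let $w_0$ and $v_0$ solve the two Helmholtz equations with Dirichlet data $g/z$. Let $\tilde g$ be a smooth extension of $g$ supported near $\p\Omega$. Then $(\Delta-z^2)(z^{-1}\tilde ge^{-zr})=O(h^{1/2})$ in $L^2$. The Dirichlet resolvent estimate therefore gives $w_0=z^{-1}\tilde ge^{-zr}+O(h^{1/2})$ in $H^2$. So $\p_\nu w_0-\p_\nu v_0=g+O(h^{1/2})$ in $H^{1/2}(\p\Omega)$. By Lemma~\ref{lem:resolvent}, $\|v-v_0\|=O(h^{3/2})$. Consequently
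\[
F(\lambda)\longrightarrow F_\infty(\lambda):=\frac1{\sqrt{-\lambda}}\int_{\p\Omega}P_\lambda(x,y)^2\,dS(y).
\]

Let $\chi\in C_c^\infty(\mathcal O\cap\R)$, and let $\tilde\chi\in C_c^\infty(\mathcal O)$ be an almost analytic extension. The Cauchy--Pompeiu formula and dominated convergence give
\[
\sum_jc_j\chi(\lambda_j)=\frac1\pi\int_{\mathcal O}\bar\p\tilde\chi\,F\longrightarrow\frac1\pi\int_{\mathcal O}\bar\p\tilde\chi\,F_\infty=\frac1\pi\int_\R\chi(\lambda)\im F_\infty(\lambda+\mathrm i0)\,d\lambda.
\]
Since $c_j\geq0$, we may replace $\chi$ by $1_J$. As $\sqrt{-(k^2+\mathrm i0)}=-\mathrm ik$, this is \eqref{eq:poisson}.

The classical bounds for the Poisson kernel are $|P_\lambda(x,y)|\lesssim r(x)|x-y|^{-d}$, with a matching lower bound when $|x-y|$ is small. They give $\mathcal I\simeq r^{1-d}$ near $\p\Omega$. Thus $\int_\Omega\mathcal I=\infty$, and Fatou's lemma yields $\n^{-1}\sum_j\|v_j\|^2\to\infty$. With \eqref{eq:sums} this proves \eqref{eq:mean}. Letting $K$ exhaust $\Omega$ slowly gives the last assertion.
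\end{proof}

\begin{rem}
The window $I$ may consist of arbitrarily small wavenumbers, yet the level sets $\{\mathcal I=t\}$ converge to $\p\Omega$ as $t\to\infty$. In this sense the interior modes of a high-contrast medium carry the whole boundary, with no limit on resolution set by the exterior wavelength. We make no claim about the stability of recovering the $v_j$ from far-field data.
\end{rem}

\section{Concluding remarks}

Surface localization of transmission eigenfunctions has two different sources. At a fixed index and high frequency it requires trapping by total internal reflection, and it is absent on open sets of media. At bounded frequency and high contrast it occurs in all shapes, in the senses of Theorems~\ref{thm:density} and~\ref{thm:poisson}. The domains of Theorem~\ref{thm:horn} show that a large index alone does not restore it at high frequency. The computations in \cite[Section 2]{CDHLW} use indices between $4$ and $30$ and wavenumbers below $8$, which suggests that they display the second mechanism.

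Several questions remain. We have not shown that trapping is sufficient for localization, and we expect that unstable trapped paths are not enough. At high contrast we have not treated variable indices or windows which contain a Dirichlet eigenvalue. In the plane we obtain $L^2$ localization in the mean and along a sequence, but we do not know whether it holds for a proportion of the eigenfunctions tending to one.

\begin{thebibliography}{99}

\bibitem{BLR} C. Bardos, G. Lebeau and J. Rauch, \emph{Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary}, SIAM J. Control Optim. 30 (1992), 1024--1065.

\bibitem{BG} V. Benci and F. Giannoni, \emph{Periodic bounce trajectories with a low number of bounce points}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 6 (1989), 73--93.

\bibitem{BL} E. Bl{\aa}sten and H. Liu, \emph{On vanishing near corners of transmission eigenfunctions}, J. Funct. Anal. 273 (2017), 3616--3632.

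\bibitem{BP} E. Bl{\aa}sten and V. Pohjola, \emph{On the growth properties of interior transmission eigenfunctions near corners}, arXiv:2512.02819.

\bibitem{BLPS} D. Buoso, P. Luzzini, L. Provenzano and J. Stubbe, \emph{On the spectral asymptotics for the buckling problem}, J. Math. Phys. 62 (2021), 121501.

\bibitem{BDL} N. Burq, B. Dehman and J. Le Rousseau, \emph{Measure propagation along a $C^0$-vector field and wave controllability on a rough compact manifold}, Anal. PDE 17 (2024).

\bibitem{CGH} F. Cakoni, D. Gintides and H. Haddar, \emph{The existence of an infinite discrete set of transmission eigenvalues}, SIAM J. Math. Anal. 42 (2010), 237--255.

\bibitem{CV} F. Cakoni and M. S. Vogelius, \emph{Transmission eigenvalues and non-scattering}, arXiv:2602.06250.

\bibitem{CDHLW} Y. T. Chow, Y. Deng, Y. He, H. Liu and X. Wang, \emph{Surface-localized transmission eigenstates, super-resolution imaging and pseudo surface plasmon modes}, SIAM J. Imaging Sci. 14 (2021), 946--975; arXiv:2003.02406.

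\bibitem{CDLS} Y. T. Chow, Y. Deng, H. Liu and M. Sunkula, \emph{Surface concentration of transmission eigenfunctions}, Arch. Ration. Mech. Anal. 247 (2023); arXiv:2109.14361.

\bibitem{CLSW} F. H. Clarke, Yu. S. Ledyaev, R. J. Stern and P. R. Wolenski, \emph{Nonsmooth Analysis and Control Theory}, Grad. Texts in Math. 178, Springer, 1998.

\bibitem{DJLZ} Y. Deng, Y. Jiang, H. Liu and K. Zhang, \emph{On new surface-localized transmission eigenmodes}, Inverse Probl. Imaging 16 (2022), 595--611.

\bibitem{GL} P. G\'erard and \'E. Leichtnam, \emph{Ergodic properties of eigenfunctions for the Dirichlet problem}, Duke Math. J. 71 (1993), 559--607.

\bibitem{HLWZ} Y. Hu, H. Liu, X. Wang and D. Zhang, \emph{Generating customized field concentration via virtual surface transmission resonance}, arXiv:2409.03383.

\bibitem{JLZZ1} Y. Jiang, H. Liu, J. Zhang and K. Zhang, \emph{Boundary localization of transmission eigenfunctions in spherically stratified media}, Asymptot. Anal. 132 (2023).

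\bibitem{JLZZ2} Y. Jiang, H. Liu, K. Zhang and H. Zheng, \emph{Spectral properties of surface-localized transmission eigenmodes and applications to inverse scattering problems}, arXiv:2508.16203.

\bibitem{JLZZ3} Y. Jiang, H. Liu, K. Zhang and H. Zheng, \emph{A Weyl-type law for surface-localized eigenfunctions of the Maxwell transmission problem}, arXiv:2608.18872.

\bibitem{LV} E. Lakshtanov and B. Vainberg, \emph{Sharp Weyl law for signed counting function of positive interior transmission eigenvalues}, SIAM J. Math. Anal. 47 (2015); arXiv:1401.6213.

\bibitem{Mil} L. Miller, \emph{Refraction of high-frequency waves density by sharp interfaces and semiclassical measures at the boundary}, J. Math. Pures Appl. 79 (2000), 227--269.

\bibitem{Sav} G. Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. 152 (1998), 176--201.

\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Grad. Stud. Math. 138, Amer. Math. Soc., 2012.

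\end{thebibliography}

\end{document}
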